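\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\FO}{{\rm FO}}
\newcommand{\cl}{\operatorname{cl}}
\title{Modeling Limits beyond Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Hosseini, Ne\v set\v ril and Ossona de Mendez proved that first-order convergent sequences of finite mappings have modeling limits satisfying the finitary mass transport principle. We prove that modeling limits exist in every monadically dependent class, and that for hereditary classes of graphs this condition is also necessary. The mass transport principle can be kept in every class of structurally bounded expansion. It cannot be kept in every nowhere dense class, which disproves a conjecture of Ne\v set\v ril and Ossona de Mendez.
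\end{abstract}
\maketitle

\section{Introduction}
This paper asks which first-order convergent sequences of finite structures have a limit that is again a structure. The limit objects we look for are \emph{modelings}: structures on standard Borel probability spaces in which all definable sets are Borel. The main theorem of Hosseini, Ne\v set\v ril and Ossona de Mendez \cite[Theorem 1]{HNO} provides such a limit for sets with one unary function. Their limit also satisfies a mass transport principle, which is the measurable form of double counting.

Both conclusions have since been extended. Modeling limits are known to exist in monadically stable classes \cite{BNO}, and limits with mass transport in classes of bounded tree-width \cite{GKM}. We review this work, and state our results precisely, in Section~\ref{sec:context}.

Our first main result is that every monadically dependent class admits modeling limits (Theorem~\ref{thm:exist}). For hereditary classes of graphs this is best possible: no other such class admits them (Theorem~\ref{thm:char}).

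We then turn to mass transport. We obtain it, for all definable binary relations at once, in classes of bounded expansion and their first-order interpretations (Theorem~\ref{thm:strong}). This contains the theorem of \cite{HNO}. Mass transport was conjectured to be attainable in every nowhere dense class \cite[Conjecture 6.1]{NO19}, and we give a counterexample (Theorem~\ref{thm:counter}).

\section{Definitions and Notations}
\label{sec:def}
Signatures are countable, and are relational unless we add function symbols explicitly. A mapping is represented by its graph. We write $[n]=\{1,\dots,n\}$.

A \emph{weighted structure} is a finite structure $\mathbf A$ with a probability measure $\nu$ on its domain $A$. When no weights are mentioned, $\nu$ is uniform. For a weighted structure or a modeling, and a formula $\phi$ with $p\geq0$ free variables, put
\[
\langle\phi,\mathbf A\rangle=\nu^{\otimes p}(\phi(\mathbf A)).
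\]
A sequence $(\mathbf A_n)$ is \emph{$\FO$-convergent} if $\langle\phi,\mathbf A_n\rangle$ converges for each $\phi$. A modeling $\mathbf L$ is a \emph{modeling limit} of the sequence if each of these limits equals $\langle\phi,\mathbf L\rangle$. A class \emph{admits modeling limits} if all its $\FO$-convergent sequences have one.

\begin{definition}
\label{def:strong}
A formula $\phi(x,y)$ satisfies the \emph{strong finitary mass transport principle} in a modeling $\mathbf L$ if
\[
k\,\nu(A)\leq l\,\nu(B)
\]
whenever $k,l$ are non-negative integers and $A,B$ are Borel sets such that each $x\in A$ satisfies $\phi(x,y)$ for at least $k$ elements $y\in B$, and each $y\in B$ satisfies $\phi(x,y)$ for at most $l$ elements $x\in A$. We call $\mathbf L$ \emph{strong} if this holds for every formula $\phi(x,y)$.
\end{definition}

A class $\mathcal C$ is \emph{hereditary} if it is closed under induced substructures. It is \emph{dependent} if for each formula $\phi(\bar x,\bar y)$ there is a finite relation $R\subseteq[m]^2$ that is not of the form $\{(i,j):\mathbf A\models\phi(\bar a_i,\bar b_j)\}$ with $\mathbf A\in\mathcal C$. It is \emph{monadically dependent} if the class of all expansions of its members by unary predicates is dependent. For graphs, this means that $\mathcal C$ does not transduce the class of all graphs \cite{BS}.

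A class of graphs is \emph{nowhere dense} if for each $r$ there is $t$ such that no member has a subgraph obtained from $K_t$ by subdividing each edge at most $r$ times. In a linearly ordered graph, let $W_r(v)$ be the set of vertices $u$ joined to $v$ by a path of length at most $r$ whose least vertex is $u$. By a theorem of van den Heuvel and Kierstead \cite{HK}, a class has \emph{bounded expansion} if and only if there are constants $c_r$ such that each member has a single order with
\begin{equation}
\label{eq:wcol}
|W_r(v)|\leq c_r\qquad\text{for all }r\text{ and }v.
\end{equation}
A class $\mathcal C$ has \emph{structurally bounded expansion} if it arises as follows. Take a class $\mathcal D$ of structures with a unary predicate $V$, whose Gaifman graphs have bounded expansion. Each member of $\mathcal C$ has domain $V(\mathbf A)$ for some $\mathbf A\in\mathcal D$, and its relations are defined in $\mathbf A$ by fixed formulas.

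Given weighted structures $\mathbf A_n$, we denote by $\mathbf U$ a non-principal ultraproduct of them. For a formula $\phi$ with parameters in $U$, the number $\langle\phi,\mathbf U\rangle$ is the ultralimit of the corresponding probabilities. A linear inequality between such numbers that holds for all values of some parameters may be integrated over those parameters, since it holds uniformly in the $\mathbf A_n$ up to an error with ultralimit $0$. An \emph{internal function} on $U$ is an ultraproduct of maps $A_n\to A_n$. The structure $\mathbf U$ is $\aleph_1$-saturated, and stays so when countably many internal functions are added. For descriptive set theory we refer to \cite{Kechris}.

\section{Particular Classes of Structures}
\label{sec:context}
A subgraph-closed class of graphs that admits modeling limits is nowhere dense \cite{NO20}. The converse was announced in \cite{NO19}, with a gap described in the corrigendum. Braunfeld, Ne\v set\v ril and Ossona de Mendez \cite{BNO} proved it, and more generally treated all \emph{monadically stable} classes. These are the classes in which no formula orders arbitrarily long sequences, even after coloring. Theirs is the most general existence theorem that we know of. We remove the stability assumption.

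\begin{theorem}
\label{thm:exist}
Every $\FO$-convergent sequence of finite, possibly weighted, structures from a monadically dependent class has a modeling limit.
\end{theorem}

This covers, for instance, all classes of bounded clique-width or bounded twin-width. The hypothesis is optimal in the following sense.

\begin{theorem}
\label{thm:char}
Let $\mathcal C$ be a hereditary class of finite structures.
\begin{enumerate}
\item If $\mathcal C$ consists of graphs, then it admits modeling limits if and only if it is monadically dependent.
\item In any signature, all $\FO$-convergent sequences of weighted members of $\mathcal C$ have modeling limits if and only if $\mathcal C$ is monadically dependent.
\end{enumerate}
\end{theorem}

Limits whose adjacency relation satisfies the strong finitary mass transport principle were constructed for trees \cite{NO16}, mappings \cite{HNO}, bounded path-width \cite{Gaj} and bounded tree-width \cite{GKM}. Grzesik, Kr\'al' and Mohr \cite{GKM} suggested that weak coloring orders might lead to bounded expansion. We confirm this.

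\begin{theorem}
\label{thm:strong}
Every $\FO$-convergent sequence from a class of structurally bounded expansion, with orders tending to infinity, has an atomless strong modeling limit.
\end{theorem}

\begin{corollary}
The conclusion of Theorem~\ref{thm:strong} holds for planar graphs, for graphs excluding a fixed minor, and for algebras with $d$ unary functions whose Gaifman graphs have bounded expansion.
\end{corollary}

For $d=1$ the Gaifman graphs have tree-width at most $2$, and we recover \cite[Theorem 1]{HNO}. Indeed, in a strong modeling mapping almost every point has finitely many preimages, and the function preserves the measure of each Borel set on which it is injective. By the Lusin--Novikov theorem this gives the principle as formulated in \cite{HNO}. The finite model property holds for any modeling limit.

Ne\v set\v ril and Ossona de Mendez conjectured that in every nowhere dense class the limit can be chosen so that adjacency satisfies the principle (\cite[Conjecture 6.1]{NO19}; see also \cite{GKM}). This is false.

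\begin{theorem}
\label{thm:counter}
There is an $\FO$-convergent sequence of graphs from a nowhere dense class such that adjacency violates the strong finitary mass transport principle in every modeling limit.
\end{theorem}

The next four sections prove these theorems in order.

\section{Limits of Monadically Dependent Structures}
\label{sec:exist}
As in \cite{BNO}, we glue continuum many countable models over one countable model, and then lift a measure from a space of types. The gluing in \cite{BNO} relies on stability. We use finitely satisfiable types instead, whose role in monadic dependence was found by Shelah \cite{Shelah} and developed by Braunfeld and Laskowski \cite{BL21}. The difficulty is to make the union both a model and Borel.

Fix an $\FO$-convergent sequence $(\mathbf A_n)$ in a monadically dependent class with signature $\sigma$, and let $T$ be the theory of $\mathbf U$. The first lemma is a variant of the exclusion of pre-coding configurations in \cite{BL21}.

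\begin{lemma}
\label{lem:grid}
For each formula $\phi(\bar x,\bar y,z)$ there is an integer $d$ such that no model of $T$ contains tuples $\bar a_i,\bar b_k$ and elements $c_{k,i}$, for $i,k\in[d]$, satisfying $\phi(\bar a_i,\bar b_k,c_{k,i})$ for all $i,k$, and $\neg\phi(\bar a_i,\bar b_k,c_{l,j})$ whenever $(l,j)$ precedes $(k,i)$ lexicographically.
\end{lemma}
\begin{proof}
Otherwise such configurations of all sizes occur in the $\mathbf A_n$. The elements $c_{k,i}$ are necessarily distinct. By the product Ramsey theorem we may assume that the truth of $\phi(\bar a_i,\bar b_k,c_{l,j})$ depends only on the signs of $j-i$ and $l-k$.

Let $i,j,k,l<d$ be even, and consider the four statements $\phi(\bar a_{i'},\bar b_{k'},c_{l,j})$ with $i'\in\{i,i+1\}$ and $k'\in\{k,k+1\}$. If $(l,j)=(k,i)$, exactly one is true. Otherwise they form two pairs with equal truth values.

Given any set $R$ of pairs of even indices below $d$, mark $\{c_{k,i}:(i,k)\in R\}$ by a unary predicate. Then $(i,k)\in R$ if and only if some marked element makes an odd number of the four statements true. This is a fixed formula in $\bar a_i\bar a_{i+1}$ and $\bar b_k\bar b_{k+1}$, contrary to monadic dependence.
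\end{proof}

For $\phi$ and $d$ as above, let $\theta_\phi(\bar x_1,\dots,\bar x_d,\bar y)$ be the formula
\[
\exists z_1\dots\exists z_d\ \Bigl(\bigwedge_{i}\phi(\bar x_i,\bar y,z_i)\wedge\bigwedge_{j<i}\neg\phi(\bar x_i,\bar y,z_j)\Bigr).
\]

\begin{lemma}
\label{lem:witness}
Let $\mathbf N\prec\mathbf N'$ be models of $T$. If $\bar a_1,\dots,\bar a_d$ lie in $N$ and $\mathbf N'\models\theta_\phi(\bar a_1,\dots,\bar a_d,\bar b)$, then some $\phi(\bar a_i,\bar b,z)$ has a solution in $N$.
\end{lemma}
\begin{proof}
Suppose not. We choose $\bar b_k$ and $c_{k,1},\dots,c_{k,d}$ in $N$ for $k=1,\dots,d$ in turn. The tuple $\bar b$ satisfies
\[
\theta_\phi(\bar a_1,\dots,\bar a_d,\bar y)\wedge\bigwedge_{l<k}\bigwedge_{i,j}\neg\phi(\bar a_i,\bar y,c_{l,j}).
\]
Hence some $\bar b_k$ in $N$ does too. Let the $c_{k,i}\in N$ witness $\theta_\phi$ for $\bar b_k$. The result contradicts Lemma~\ref{lem:grid}.
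\end{proof}

By the Vapnik--Chervonenkis theorem \cite[Chapter 6]{Guide}, a set system of bounded VC-dimension on a finite probability space has an $\epsilon$-approximation of bounded size. Passing to the ultraproduct, for each $\phi(x,\bar y)$ and rational $\epsilon>0$ we get $e_1,\dots,e_m\in U$ with
\begin{equation}
\label{eq:vc}
\Bigl|\langle\phi(x,\bar b),\mathbf U\rangle-\frac1m\sum_{j=1}^m[\phi(e_j,\bar b)]\Bigr|\leq\epsilon\qquad\text{for all }\bar b\text{ in }U.
\end{equation}
Here and below, brackets around a statement denote its truth value, $0$ or $1$. Fix a countable $\mathbf M\prec\mathbf U$ that contains such points for all $\phi$ and $\epsilon$. Expand it to $\mathbf M^+$ by a constant for each element and a Skolem function for each $\sigma$-formula.

Call $s\in M^{\N}$ \emph{homogeneous} if, for every formula $\psi$ of $\mathbf M^+$, the value $[\psi(s_{i_1},\dots,s_{i_k})]$ is the same for all $i_1<\dots<i_k$ with $i_1$ large enough. The homogeneous sequences form a Borel set $\Omega$. By Ramsey's theorem and diagonalization, every sequence has a homogeneous subsequence.

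Let $\mathcal T$ be the countable set of terms of $\mathbf M^+$ in variables $v_q$, $q\in\mathbb Q$. Suppose the variables of a tuple $\bar t$ of terms have their indices in a finite non-empty set $Q$. For strictly increasing $\iota:Q\to\N$, let $\bar t(s,\iota)$ be the value of $\bar t$ at $v_q=s_{\iota(q)}$. We write $\lim_\iota$ for the limit as $\min\iota\to\infty$. The next lemma is the standard alternation argument (compare \cite{Rosenthal}).

\begin{lemma}
\label{lem:conv}
Let $s\in\Omega$ and $\mathbf M\prec\mathbf B$. For every $\sigma$-formula $\phi$, every $\bar t$ in $\mathcal T$ and every $\bar b$ in $B$, the limit $\lim_\iota[\mathbf B\models\phi(\bar t(s,\iota),\bar b)]$ exists.
\end{lemma}
\begin{proof}
Otherwise the value alternates along maps $\iota_1,\iota_2,\dots$ with successive ranges. Fix $m$ and $P\subseteq[m]$. Selecting among these maps, we find arbitrarily late $\kappa_1,\dots,\kappa_m$ with successive ranges for which
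\[
\exists\bar y\ \Bigl(\bigwedge_{h\in P}\phi(\bar t(s,\kappa_h),\bar y)\wedge\bigwedge_{h\notin P}\neg\phi(\bar t(s,\kappa_h),\bar y)\Bigr)
\]
holds in $\mathbf B$, hence in $\mathbf M$. By homogeneity it holds for all sufficiently late such $\kappa_1,\dots,\kappa_m$. So one choice works for every $P$. As $m$ is arbitrary, this contradicts dependence.
\end{proof}

These limits do not change when $Q$ is enlarged, or when the variables are renamed by an order automorphism of $\mathbb Q$. The following lemma is the key step.

\begin{lemma}
\label{lem:ext}
Let $s\in\Omega$ and $\mathbf M\prec\mathbf B$. Then $\mathbf B$ has an elementary extension $\mathbf B[s]$ with domain $B\cup\{t^s:t\in\mathcal T\}$ such that
\begin{equation}
\label{eq:ext}
[\mathbf B[s]\models\phi(\bar t^{\,s},\bar b)]=\lim_\iota\,[\mathbf B\models\phi(\bar t(s,\iota),\bar b)]
\end{equation}
for all $\sigma$-formulas $\phi$ and all $\bar b$ in $B$. If $t^s\in B$, then $t^s\in M$.
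\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conv}, the right side of \eqref{eq:ext} describes a complete consistent type over $B$. Realize it by elements $t^s$ of some $\mathbf B'\succ\mathbf B$, and let $N$ be the set of these elements. The Skolem functions ensure that $\mathbf N\prec\mathbf B'$. If $t^s=b\in B$, then $b=t(s,\iota)\in M$ for late $\iota$.

It remains to check the Tarski--Vaught condition for $B\cup N$ in $\mathbf B'$. Suppose that $\phi(\bar t^{\,s},\bar b,z)$ has a solution in $\mathbf B'$ but none in $B$. Then $\phi(\bar t(s,\iota),\bar b,z)$ has a solution in $B$ for all late $\iota$, while any fixed $c\in B$ fails to be a solution for all late $\iota$. We may therefore choose, one after another and starting as late as we wish, maps $\iota_1,\dots,\iota_d$ with successive ranges and $c_1,\dots,c_d\in B$ such that
\[
\phi(\bar t(s,\iota_i),\bar b,c_i)\qquad\text{and}\qquad\neg\phi(\bar t(s,\iota_i),\bar b,c_j)\quad(j<i).
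\]
Let $\bar t_1,\dots,\bar t_d$ be the copies of $\bar t$ on successive translates $Q_1<\dots<Q_d$ of $Q$. We have shown that $\theta_\phi(\bar t_1(s,\iota),\dots,\bar t_d(s,\iota),\bar b)$ holds for arbitrarily late $\iota$. Since the limit exists, $\mathbf B'\models\theta_\phi(\bar t_1^{\,s},\dots,\bar t_d^{\,s},\bar b)$.

Lemma~\ref{lem:witness} gives $i$ and $u\in\mathcal T$ with $\phi(\bar t_i^{\,s},\bar b,u^s)$. Translating all variables so that $Q_i$ returns to $Q$, we obtain a solution of $\phi(\bar t^{\,s},\bar b,z)$ in $N$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:exist}}
\emph{The structure.} Enumerate $M$, and order $I=[0,1]\times\Omega$ lexicographically. For $\xi_1<\dots<\xi_k$ in $I$, with $\xi_j=(r_j,s^j)$, form $\mathbf M[s^1]\cdots[s^k]$. Denote by $t^{\xi_j}$ the element given by the term $t$ at step $j$. By \eqref{eq:ext},
\begin{equation}
\label{eq:iter}
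[\phi(\bar t_1^{\,\xi_1},\dots,\bar t_k^{\,\xi_k})]=\lim_{\iota_k}\cdots\lim_{\iota_1}\,[\mathbf M\models\phi(\bar t_1(s^1,\iota_1),\dots,\bar t_k(s^k,\iota_k))].
\end{equation}
Inserting an unused index does not change this value. So these structures form a directed system of elementary extensions of $\mathbf M$. Let $\mathbf L\succ\mathbf M$ be its union.

Each limit in \eqref{eq:iter} may be taken along a sequence, so the right side is a Borel function of $(s^1,\dots,s^k)$. An element of $L\setminus M$ has the form $t^\xi$ for a unique $\xi$, by the last assertion of Lemma~\ref{lem:ext}. Represent it by $(\xi,t)$, where $t$ is the first suitable term in a fixed enumeration of $\mathcal T$. Applying \eqref{eq:iter} to equalities shows that the representatives form a Borel subset of $I\times\mathcal T$. Thus $L$ is a standard Borel space, and each map $\xi\mapsto t^\xi$ is Borel.

Split $L^p$ into countably many Borel parts according to the entries lying in $M$, the terms, and the order type of the indices $\xi$. On each part, \eqref{eq:iter} shows that every definable set is Borel.

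\emph{The measure.} Let $S$ be the space of $1$-types over $M$ in the signature $\sigma$. The numbers $\langle\psi(x),\mathbf U\rangle$ define a Borel probability measure $\mu$ on $S$. The map $\Omega\to S$ that sends $s$ to the limit of the types of the $s_i$ is Borel. It is onto, because the types realized in $M$ are dense in $S$ and we may pass to homogeneous subsequences. By the Jankov--von Neumann theorem, $\mu$ is the image of a Borel probability measure $\lambda$ on $\Omega$. Let $\nu$ be the law of $v_0^{(r,s)}\in L$, where $r$ is uniform in $[0,1]$ and $s$ is independent of $r$ with law $\lambda$.

For a $\sigma$-formula $\phi(x_1,\dots,x_k)$ with parameters in $M$, put
\[
J_k(\phi)=\int\lim_{i_k}\cdots\lim_{i_1}\,[\phi(s^1_{i_1},\dots,s^k_{i_k})]\ {\rm d}\lambda^{\otimes k}(s^1,\dots,s^k).
\]
We claim that $J_k(\phi)=\langle\phi,\mathbf U\rangle$. This is clear for $k=0$. For $k>0$, integrate first over $s^1$. By dominated convergence and the choice of $\lambda$, this integral equals
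\[
\lim_{i_k}\cdots\lim_{i_2}\,\langle\phi(x,s^2_{i_2},\dots,s^k_{i_k}),\mathbf U\rangle.
\]
By \eqref{eq:vc}, $J_k(\phi)$ is therefore within $\epsilon$ of $\frac1m\sum_jJ_{k-1}(\phi(e_j,x_2,\dots,x_k))$. By induction this average equals $\frac1m\sum_j\langle\phi(e_j,x_2,\dots,x_k),\mathbf U\rangle$. Integrating \eqref{eq:vc} shows that it is within $\epsilon$ of $\langle\phi,\mathbf U\rangle$. The claim follows.

Finally, sample $k$ independent points $v_0^{(r_j,s^j)}$. The $r_j$ are almost surely distinct, and their order is independent of the $s^j$. Given this order, by \eqref{eq:iter} the probability of $\phi$ is $J_k(\phi')$, where $\phi'$ is $\phi$ with its variables permuted. Hence $\langle\phi,\mathbf L\rangle=\langle\phi,\mathbf U\rangle=\lim_n\langle\phi,\mathbf A_n\rangle$.
\qed

\section{Classes without Modeling Limits}
\label{sec:converse}
The obstruction we use is quasirandomness, as in \cite{NO20}. When $n$ is a power of $2$, identify $[n]$ with a binary vector space, and let $R_n\subseteq[n]^2$ be orthogonality for the standard inner product. No row or column of $R_n$ is empty, and any two rows, or two columns, differ in $n/2$ places.

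\begin{lemma}
\label{lem:random}
Fix $\phi(x,y,\bar z)$ and $\delta>0$. For each power of two $n$, let $\mathbf A_n$ be a weighted structure with sets $X_i,Y_j$ $(i,j\in[n])$ of measure at least $\delta/n$ and a set $Z$ of tuples of measure at least $\delta$. Assume that
\[
\phi(x,y,\bar z)\iff(i,j)\in R_n\qquad(x\in X_i,\ y\in Y_j,\ \bar z\in Z).
\]
Then no subsequence of $(\mathbf A_n)$ has a modeling limit.
\end{lemma}
\begin{proof}
In a weighted structure or a modeling, let $d_{\bar z}(y,y')$ be the measure of the set of $x$ on which $\phi(x,y,\bar z)$ and $\phi(x,y',\bar z)$ differ. Let $E_m$ be the expectation of $\min_{h\in[m]}d_{\bar z}(y_0,y_h)$ for independent random $\bar z,y_0,\dots,y_m$. The expectation of a monomial in these $m$ distances is the probability of a formula. By polynomial approximation, $E_m$ passes to modeling limits.

In a modeling each pseudometric $d_{\bar z}$ is separable, since $L^1(\nu)$ is. So all balls around almost every $y_0$ have positive measure, and $E_m\to0$ as $m\to\infty$.

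In $\mathbf A_n$ the $X_i$ are pairwise disjoint, and so are the $Y_j$. For $\bar z\in Z$, distinct sets $Y_j$ are at distance at least $\delta/2$. Hence at least $n-m$ of them are at distance at least $\delta/4$ from all of $y_1,\dots,y_m$. Thus $E_m\geq(1-m/n)\delta^3/4$, and a modeling limit would have $E_m\geq\delta^3/4$ for all $m$.
\end{proof}

We need the unavoidable induced subgraphs of Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT}. An \emph{$r$-crossing} has roots $a_i,b_j$ and disjoint paths $\pi_{i,j}$ on $r\geq1$ vertices, where $i,j$ range over a finite interval of integers. There are three kinds.
\begin{itemize}
\item In the \emph{star} crossing, the first vertex of $\pi_{i,j}$ is adjacent to $a_i$ and the last to $b_j$.
\item In the \emph{clique} crossing, the neighborhood of each root is in addition made a clique.
\item In the \emph{half-graph} crossing, the first vertex of $\pi_{i,j}$ is adjacent to all $a_h$ with $h\leq i$, and the last to all $b_h$ with $h\leq j$.
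\end{itemize}
The \emph{layers} $0,\dots,r+1$ consist of the $a_i$, of the $t$-th vertices of the paths for $t\in[r]$, and of the $b_j$. A \emph{flipped} crossing is obtained by complementing adjacency between some pairs of layers, possibly equal. A \emph{comparability grid} is the comparability graph of $[m]^2$ under the product order.

By \cite{DMT}, a hereditary graph class that is not monadically dependent contains all comparability grids, or contains arbitrarily large flipped $r$-crossings for some fixed $r$. By pigeonhole we may fix their kind and the flipped pairs of layers.

\subsection*{Proof of Theorem~\ref{thm:char}}
Sufficiency is Theorem~\ref{thm:exist}. Assume that $\mathcal C$ is not monadically dependent. Every sequence has an $\FO$-convergent subsequence, so it suffices to find in $\mathcal C$ a sequence as in Lemma~\ref{lem:random}.

For (2), a hereditary dependent class is monadically dependent \cite{BL26}, so $\mathcal C$ is not dependent. A theory with the independence property has it for a formula $\phi(x,y,\bar e)$ in two single variables with parameters \cite{Simon}. Apply this to a suitable ultraproduct of members of $\mathcal C$. For each $n$ we get a member with a tuple $\bar e$ and elements $x_i,y_j$ on which $\phi(x,y,\bar e)$ defines $R_n$. Spread mass $1/3$ uniformly over the $x_i$, mass $1/3$ over the $y_j$, and mass $1/3$ over the entries of $\bar e$, which we may take to be non-empty.

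For (1), we first find in each kind of unflipped crossing an induced subgraph $F_n$ with $O(n^2)$ vertices and sets $X_i,Y_j$ of size $n$, on which a fixed formula $\psi(x,y)$ defines $R_n$. The formula will be unaffected by adding isolated vertices.

In the star and clique cases, take the roots with indices in $[n]$ and the paths $\pi_{i,j}$ with $(i,j)\in R_n$. Add the set $X_i$ of first vertices of the paths $\pi_{i,in+h}$ and the set $Y_j$ of last vertices of the paths $\pi_{jn+h,j}$, where $h\in[n]$. Let $\psi$ say that the distance is at most $r+3$ in the star case, and at most $r+1$ in the clique case.

In the half-graph case, take $X_i=\{a_h:(i-1)n<h\leq in\}$, the analogous sets $Y_j$ of roots $b_h$, and the paths $\pi_{in,jn}$ with $(i,j)\in R_n$. If $r=1$, also take $\pi_{0,n^2}$ and $\pi_{n^2,0}$. Writing $N$ for neighborhoods, put
\[
D(x)=N(x)\setminus\bigcup\{N(x'):N(x')\subsetneq N(x)\}.
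\]
For $x\in X_i$, every vertex of layer $2$ has a neighbor outside $N(x)$. It follows that $D(x)$ consists of the first vertices of the chosen paths with first index $in$. The symmetric statement holds for $y\in Y_j$. Let $\psi$ say that $D(x)$ and $D(y)$ are at distance at most $r-1$.

Suppose now that $\mathcal C$ contains the flipped crossings. Enlarge $F_n$ by a set $P_t$ of $n^2$ isolated vertices in each layer $t$. For this, use roots whose indices exceed all those already used, and single vertices of paths with distinct negative indices. Let $\mathbf A_n\in\mathcal C$ be the flip of the enlarged graph, and let $Z=\prod_tP_t$. For $\bar z\in Z$, a vertex $u$ outside $\bar z$ is adjacent to $z_t$ exactly when its layer is flipped with layer $t$. So the set of layers with which the layer of a vertex is flipped is definable from $\bar z$. These sets for $u$ and $v$ determine whether the pair $uv$ was flipped. Hence a fixed formula with parameters $\bar z$ recovers the unflipped graph.

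Suppose instead that $\mathcal C$ contains the comparability grids, and thus the comparability graph of every finite subset of $\mathbb R^2$. Take the half-graph version of $F_n$ with $r=1$. Place $\pi_{i,j}$ at $(i,j)$, $a_h$ at $(h,-1)$ and $b_h$ at $(-1,h)$. Add antichains $P$ near $(-\frac12,-2)$ and $P'$ near $(-2,-\frac12)$, each of size $n^2$. Let $\mathbf A_n$ be the comparability graph, and let $Z=P\times P'$. Adjacency to the two entries of any $\bar z\in Z$ distinguishes the three layers and $P\cup P'$. Keeping only the edges between consecutive layers recovers $F_n$ with some isolated vertices.

In both cases $|A_n|=O(n^2)$, and Lemma~\ref{lem:random} applies with the uniform measure.
\qed

\section{Strong Limits of Sparse Structures}
\label{sec:strong}
A point of the limit will be a type together with random labels on the elements that it generates. This extends the constructions for trees and bounded tree-width \cite{NO16,GKM}. Describing sparse structures by unary functions is familiar from \cite{DKT}.

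Let $\mathbf A_n$ be the structures of bounded expansion in which our sequence is interpreted, weighted by the uniform measure on $V(\mathbf A_n)$. It suffices to find a modeling $\mathbf L$ with $\langle\phi,\mathbf L\rangle=\langle\phi,\mathbf U\rangle$ for all $\phi$, in which Definition~\ref{def:strong} holds for $A,B\subseteq V(\mathbf L)$. The same interpretation then gives the required limit. It is atomless because $x=y$ has probability $0$.

Order each $\mathbf A_n$ as in \eqref{eq:wcol}, and list each $W_r(v)$ by $c_r$ functions of $v$. Call the resulting internal functions \emph{ancestor functions}, and write $u\sqsubseteq v$ if one of them sends $v$ to $u$. This relation is reflexive. Concatenating paths shows that it is transitive, and that any two ancestors of one element are comparable. All entries of a tuple in a relation of $\mathbf U$ are ancestors of its largest entry.

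Start with the ancestor functions, the identity and one constant function. In $\omega$ steps, enlarge this set to a countable set $\mathcal F$ of internal functions with the following properties. We add $\mathcal F$, but not the order, to the signature.
\begin{itemize}
\item[(a)] $\mathcal F$ is closed under composition.
\item[(b)] For each $f\in\mathcal F$, formula $\psi(x)$ and $m\geq1$, there are $g_1,\dots,g_m\in\mathcal F$ such that $g_1(u),\dots,g_m(u)$ list $f^{-1}(u)\cap\psi(\mathbf U)$ whenever this set has between $1$ and $m$ elements, and equal $u$ otherwise.
\item[(c)] If $f\in\mathcal F$ and $\langle f(x)=c,\mathbf U\rangle>0$, then the constant function $c$ is in $\mathcal F$.
\end{itemize}
Only the functions required by these rules are added. Let $M$ be the set of values of the constant functions in $\mathcal F$, and put $\cl(a)=\{f(a):f\in\mathcal F\}$. Then $M\subseteq\cl(a)$, with equality if $a\in M$.

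\begin{lemma}
\label{lem:chain}
Let $u,v\in\cl(a)$. If $v\notin\cl(u)$, then $u\in\cl(v)$ and $v$ is not algebraic over $u$.
\end{lemma}
\begin{proof}
Write $u\lhd a$ if $u\in M$, or if $u$ and $a$ have a common ancestor $w$ with $u\in\cl(w)$. This implies $u\in\cl(a)$. The relation is transitive: if $u\lhd v\lhd a$ and $u\notin M$, then the two witnesses are ancestors of $v$, and the smaller one witnesses $u\lhd a$.

We show that $f(a)\lhd a$ for all $a$, by induction on the construction of $f\in\mathcal F$. Only the functions $g$ of rule (b) need an argument. If $g(a)\neq a$, then $a=f(g(a))$ for an earlier $f$, so $a\lhd g(a)$. If $a\in M$ then $g(a)\in M$. Otherwise the witness of $a\lhd g(a)$ also witnesses $g(a)\lhd a$.

Thus each element of $\cl(a)\setminus M$ has the same closure as an ancestor of $a$. So $\cl(u)$ and $\cl(v)$ are nested, and $u=f(v)$ for some $f\in\mathcal F$. If $v$ belonged to a finite set $\chi(u,\mathbf U)$, rule (b) with $\psi(x)=\chi(f(x),x)$ would give $v\in\cl(u)$.
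\end{proof}

Let $S$ be the space of $1$-types of $\mathbf U$ without parameters. Let $L$ consist of the pairs $x=(p_x,\ell_x)\in S\times[0,1]^{\mathcal F}$ such that, for $a$ realizing $p_x$,
\begin{itemize}
\item $\ell_x(f)=0$ if and only if $f(a)\in M$;
\item for $f(a),g(a)\notin M$, $\ell_x(f)=\ell_x(g)$ if and only if $f(a)=g(a)$.
\end{itemize}
In other words, $\ell_x$ labels $\cl(a)\setminus M$ injectively. We call $\ell_x({\rm id})$ the \emph{root label}. The set $L$ is Borel, and it contains a copy of $M$.

Define $f(x)$ to have the type of $f(a)$ and the labels $g\mapsto\ell_x(g\circ f)$. This respects composition, and $f(x)=g(x)$ if and only if $f(a)=g(a)$. A relation $R$ holds in $\mathbf L$ of exactly the tuples $(f_1(x),\dots,f_k(x))$ such that some $f_i$ is the identity and $\mathbf U\models R(f_1(a),\dots,f_k(a))$.

\begin{lemma}
\label{lem:qe}
The structures $\mathbf L$ and $\mathbf U$ are elementarily equivalent, and each $x\in L$ has type $p_x$. In their theory, every formula is equivalent to a Boolean combination of formulas in one variable and equalities $f(x_i)=g(x_j)$ with $i\neq j$. In particular, all definable sets of $\mathbf L$ are Borel.
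\end{lemma}
\begin{proof}
Consider bijections $\gamma:D\to D'$ between finite non-empty unions of closures in $\mathbf L$ and in $\mathbf U$. Call $\gamma$ \emph{good} if it commutes with $\mathcal F$ and each $\gamma(x)$ realizes $p_x$. The identity of $M$ is good. Good maps are partial isomorphisms, because a tuple in a relation is generated by one of its entries. We show that they have the back-and-forth property.

Let $b\in U$. Give each element of $\cl(b)\cap D'$ the root label of its $\gamma$-preimage. Of two such elements, one generates the other by Lemma~\ref{lem:chain}, so these labels are distinct outside $M$. Give the other elements of $\cl(b)$ distinct labels that do not occur in $D$. With the type of $b$, this defines $y\in L$. We have $f(y)=\gamma^{-1}(f(b))$ if $f(b)\in D'$, and $f(y)\notin D$ otherwise. So $f(y)\mapsto f(b)$ extends $\gamma$ to a good map.

Conversely, let $y\in L$. We need $b$ realizing $p_y$ such that $f(b)=\gamma(f(y))$ whenever $f(y)\in D$, and $g(b)\neq c$ whenever $g(y)\notin D$ and $c\in D'$. By saturation it is enough to meet finitely many of these conditions. The closures of elements of $\cl(y)$ are nested. Hence, given $p_y$, the chosen equalities follow from a single one, $f(b)=u$, where $f$ is constant if none was chosen. Likewise the chosen inequalities hold once a single $g(b)$, with $g(y)\notin D$, avoids a certain finite set.

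Since $u=\gamma(f(y))$ has the right type, some $b_0$ realizing $p_y$ has $f(b_0)=u$. As $g(y)\notin D$, we have $g(b_0)\notin\cl(u)$. By Lemma~\ref{lem:chain}, $g(b_0)$ is not algebraic over $u$. So some $b$ with the same type over $u$ as $b_0$ meets the conditions.

Good maps are therefore elementary. Two tuples of $\mathbf U$ that agree on the formulas listed in the lemma are images of one tuple of $\mathbf L$ under good maps, so they have the same type. Compactness gives the stated normal form.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:strong}}
Let $\mu$ be the measure on $S$ given by the numbers $\langle\psi(x),\mathbf U\rangle$. Define $\nu$ by drawing a type according to $\mu$ and then labeling the elements of $\cl(a)\setminus M$ independently and uniformly. Almost every point lies in $V(\mathbf L)\setminus M$, since the orders tend to infinity.

Boolean combinations of formulas in one variable have the same probability in $\mathbf L$ and $\mathbf U$. In both structures the fibers of any $f\in\mathcal F$ over points outside $M$ are null, by the randomness of the labels in $\mathbf L$ and by (c) in $\mathbf U$. Let $C\subseteq M$ be the finite set of points whose $f$-fiber has measure above $\epsilon$. Replacing $f(x_i)=g(x_j)$ by $\bigvee_{c\in C}(f(x_i)=c\wedge g(x_j)=c)$ changes a probability by at most $\epsilon$ in either structure. By Lemma~\ref{lem:qe}, $\langle\phi,\mathbf L\rangle=\langle\phi,\mathbf U\rangle$ for all $\phi$.

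For $x,y\in V(\mathbf L)$, write $x\approx y$ if $\cl(x)=\cl(y)$. This relation is the union of the graphs of the countably many injections
\[
f:\{x\in V:f(x)\in V,\ g(f(x))=x\}\to V\qquad(f,g\in\mathcal F).
\]
Each of them preserves $\nu$. Indeed, it preserves counting measure in the $\mathbf A_n$, hence the law of the type, and it only reindexes the labels. Splitting a Borel subset $E$ of $\approx$ along these graphs, we get
\begin{equation}
\label{eq:mtp}
\int|\{y:(x,y)\in E\}|\,{\rm d}\nu(x)=\int|\{x:(x,y)\in E\}|\,{\rm d}\nu(y).
\end{equation}

Now take $\phi,k,l$ and $A,B\subseteq V(\mathbf L)$ as in Definition~\ref{def:strong}. We claim that for almost every $x\in A$, all $y\in B$ with $\phi(x,y)$ satisfy $y\approx x$.

Let $x^r$ be obtained from $x$ by changing the root label to $r$ wherever it occurs. By Fubini's theorem, for almost every $x\in A$ we have $x^r\in A$ for uncountably many $r$. Fix such an $x$, and suppose that $\phi(x,y)$ holds with $x\notin\cl(y)$. Let $r$ be a label of neither $x$ nor $y$, and let $f\in\mathcal F$. If $x\notin\cl(f(x))$, then $f(x^r)=f(x)$. If $x\in\cl(f(x))$, then neither $f(x)$ nor $f(x^r)$ lies in $\cl(y)$. By Lemma~\ref{lem:qe}, $\phi(x^r,y)$ holds. So $y$ is related to infinitely many points of $A$, and $y\notin B$.

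It remains to treat those $y\in B$ with $x=f(y)$ for some $f$. The points of $V$ having at least $j$ preimages in $V$ under $f$ form a definable set of measure at most $1/j$, as they do in each $\mathbf A_n$. So for almost every $x$ all the sets $f^{-1}(x)\cap V$ are finite, and (b) gives $y\in\cl(x)$. This proves the claim.

Applying \eqref{eq:mtp} to $\{(x,y)\in A\times B:\phi(x,y),\ x\approx y\}$ gives $k\nu(A)\leq l\nu(B)$.
\qed

\section{Failure of Mass Transport}
\label{sec:counter}
We build a graph without $4$-cycles from nested finite expanders of increasing quality. Mass transport will force the two ends of a random edge of the limit to be conditionally independent, and this creates $4$-cycles.

\begin{lemma}
\label{lem:exp}
There are finite bipartite graphs $G_0,G_1,\dots$ without isolated vertices, where $G_0$ is one edge and $G_1$ is two disjoint edges, with the following properties for $k\geq1$.
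\begin{enumerate}
\item $G_k$ is a union of at least two copies of $G_{k-1}$, respecting the left and right sides. The incidence graph between these copies and the vertices of $G_k$ has no cycle of length at most $2k+6$.
\item For a uniformly random edge with left end $u$ and right end $v$, and all vertex sets $S,S'$,
\[
|\Pr(u\in S,\ v\in S')-\Pr(u\in S)\Pr(v\in S')|\leq1/k.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use the usual random construction of hypergraphs of large girth. Let $k\geq2$, $\epsilon=1/(6k)$ and $D=\epsilon^{-2}$. Take two sides of size $N$, and $DN$ independent uniformly random side-preserving maps from the vertices of $G_{k-1}$ into them.

For $S$ on the left and $S'$ on the right, the proportion of edge images in $S\times S'$ is an average of $DN$ independent variables in $[0,1]$ with mean $|S||S'|/N^2$. By Hoeffding's inequality, all these proportions are within $\epsilon$ of their means, except with probability at most $2\cdot4^Ne^{-2N}=o(1)$.

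The expected number of non-injective maps is $O(1)$ as $N\to\infty$. The expected number of incidence cycles of a fixed length $2j$ is $O(N^j\cdot N^j\cdot N^{-2j})=O(1)$. So, for large $N$, deleting $o(N)$ maps from a suitable outcome gives (1) and leaves all proportions within $2\epsilon$ of $|S||S'|/N^2$. The remaining copies are edge-disjoint. Using the estimate also with $S$ or $S'$ a whole side gives (2) with error $6\epsilon$. Finally, delete the isolated vertices.
\end{proof}

By (1) and induction, no $G_k$ has a $4$-cycle. Iterating (1) partitions the edges of $G_n$ into copies of $G_k$, which we call \emph{$k$-blocks}. The $0$-blocks are the edges.

For $n\geq1$, the graph $H_n$ has as vertices the vertices of $G_n$ and all its blocks. Each $0$-block is adjacent to its two ends, and each $k$-block with $k<n$ is adjacent to the $(k+1)$-block containing it. We also attach one new leaf to each left vertex of $G_n$, and two to each right vertex. There are no other edges. The leaves make the two sides definable, and then the $k$-blocks are definable for each $k$, by formulas independent of $n$. At least one seventh of the vertices of $H_n$ are $0$-blocks.

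\begin{lemma}
\label{lem:nd}
The class $\{H_n:n\geq1\}$ is nowhere dense.
\end{lemma}
\begin{proof}
The \emph{piece} of a block is the subgraph of $H_n$ induced by its vertices and the blocks it contains, itself included. Pieces of distinct $k$-blocks are edge-disjoint and meet only in vertices of $G_n$.

Let $n\geq k$, and consider a cycle of length at most $k$. The blocks induce a tree, so the cycle meets a vertex of $G_n$. Hence it meets $j$-blocks only for $j<k$. Let $j\geq k$ be least such that the cycle lies in the piece of a $j$-block. If $j>k$, its passages between pieces of $(j-1)$-blocks give a non-backtracking closed walk of length at most $2k$ in the incidence graph for $G_j$. This contradicts Lemma~\ref{lem:exp}. So the cycle lies in the piece of a $k$-block.

Take $k=3r+3$, and a copy of $K_t$ with each edge subdivided at most $r$ times. Each of its subdivided triangles lies in the piece of a $k$-block, and triangles sharing an edge lie in the same piece. So the whole copy lies in one piece, whose size depends only on $r$.
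\end{proof}

\subsection*{Proof of Theorem~\ref{thm:counter}}
Take an $\FO$-convergent subsequence of $(H_n)$. Suppose it has a modeling limit $\mathbf L$ in which adjacency satisfies the principle. Let $X$ be the definable set of $0$-blocks of $\mathbf L$. Then $\nu(X)\geq1/7$; let $\rho$ be the normalized restriction of $\nu$ to $X$.

Let $u,v,b_k:X\to L$ be the definable maps giving the left end, the right end and the containing $k$-block. Three first-order facts pass to $\mathbf L$: the fibers of $b_k$ refine those of $b_{k+1}$; the map $(u,v)$ identifies each fiber of $b_k$ with the edge set of a copy of $G_k$; and the definable graph $E=\{(u(x),v(x)):x\in X\}$ has no $4$-cycle.

If $b_k$ is injective on a Borel set $A\subseteq X$, then the sets $A=b_0(A),b_1(A),\dots,b_k(A)$ are Borel, and the edges between consecutive ones form perfect matchings. The principle gives $\nu(A)=\nu(b_k(A))$. Split $X$ into finitely many Borel transversals of the fibers of $b_k$. It follows that conditional expectation with respect to the $\sigma$-algebra $\mathcal B_k$ generated by $b_k$ is the uniform average over the fiber. By Lemma~\ref{lem:exp}, for Borel sets $S,S'$ we have almost surely
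\[
|\rho(u\in S,\ v\in S'\mid\mathcal B_k)-\rho(u\in S\mid\mathcal B_k)\,\rho(v\in S'\mid\mathcal B_k)|\leq1/k.
\]

The $\mathcal B_k$ decrease; let $\mathcal B$ be their intersection. By reverse martingale convergence, $u$ and $v$ are conditionally independent given $\mathcal B$. The regular conditional law of $(u,v)$ given $\mathcal B$ is thus almost surely a product measure concentrated on $E$. One of its factors is a point mass. Otherwise, two independent samples from each factor would form a $4$-cycle with positive probability.

Hence on some $Y\in\mathcal B$ of positive measure one of the two ends, say $u$, agrees almost everywhere with a $\mathcal B$-measurable function. This function is constant on the fibers of $b_1$, and $Y$ is a union of such fibers. But each fiber consists of two disjoint edges of equal conditional mass. So the agreement holds on at most half of $Y$, a contradiction.
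\qed

\section{Concluding Remarks}
Theorem~\ref{thm:char} settles the existence of modeling limits for hereditary classes of graphs. In other signatures our proof of necessity uses weights, and we do not know whether uniform measures always suffice. We also do not know whether plain dependence is enough in Theorem~\ref{thm:exist} for classes that are not hereditary.

The class of Theorem~\ref{thm:counter} is nowhere dense, so it admits modeling limits. The two conclusions that hold together for mappings therefore separate already among sparse graphs. It remains open to characterize the nowhere dense classes that admit strong limits.

\begin{thebibliography}{99}
\bibitem{BS} J.~T. Baldwin and S.~Shelah, \emph{Second-order quantifiers and the complexity of theories}, Notre Dame J. Formal Logic \textbf{26} (1985).
\bibitem{BL21} S.~Braunfeld and M.~C. Laskowski, \emph{Characterizations of monadic NIP}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 948--970; corrigenda, \textbf{11} (2024), 1226--1232.
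\bibitem{BL26} S.~Braunfeld and M.~C. Laskowski, \emph{Existential characterizations of monadic NIP}, Commun. Amer. Math. Soc. \textbf{6} (2026), 244--267.
\bibitem{BNO} S.~Braunfeld, J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Modeling FO-limits for monadically stable sequences}, arXiv:2508.08960.
\bibitem{DMT} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk, \emph{Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes}, STOC 2024; arXiv:2403.15201.
\bibitem{DKT} Z.~Dvo\v r\'ak, D.~Kr\'al' and R.~Thomas, \emph{Testing first-order properties for subclasses of sparse graphs}, J. ACM \textbf{60} (2013).
\bibitem{Gaj} J.~Gajarsk\'y, P.~Hlin\v en\'y, T.~Kaiser, D.~Kr\'al', M.~Kupec, J.~Obdr\v z\'alek, S.~Ordyniak and V.~T\r uma, \emph{First order limits of sparse graphs: plane trees and path-width}, Random Structures Algorithms \textbf{50} (2017), 612--635.
\bibitem{GKM} A.~Grzesik, D.~Kr\'al' and S.~Mohr, \emph{Strong modeling limits of graphs with bounded tree-width}, arXiv:2103.10354.
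\bibitem{HK} J.~van den Heuvel and H.~A. Kierstead, \emph{Uniform orderings for generalized coloring numbers}, European J. Combin. \textbf{91} (2021); arXiv:1907.12149.
\bibitem{HNO} L.~Hosseini, J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Limits of mappings}, European J. Combin. \textbf{66} (2017); arXiv:1602.07147.
\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{NO16} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Modeling limits in hereditary classes: reduction and application to trees}, Electron. J. Combin. \textbf{23} (2016), P2.52.
\bibitem{NO19} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Existence of modeling limits for sequences of sparse structures}, J. Symb. Log. \textbf{84} (2019), 452--472, and its corrigendum.
\bibitem{NO20} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{A unified approach to structural limits and limits of graphs with bounded tree-depth}, Mem. Amer. Math. Soc. \textbf{263} (2020), no.~1272.
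\bibitem{Shelah} S.~Shelah, \emph{Monadic logic: Hanf numbers}, in Lecture Notes in Math. 1182, Springer, 1986.
\bibitem{Guide} P.~Simon, \emph{A guide to NIP theories}, Cambridge University Press, 2015.
\bibitem{Rosenthal} P.~Simon, \emph{Rosenthal compacta and NIP formulas}, Fund. Math. \textbf{231} (2015).
\bibitem{Simon} P.~Simon, \emph{A note on NIP and stability in one variable}, arXiv:2103.15799.
\end{thebibliography}
\end{document}
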